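\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ve}{\varepsilon}
\newcommand{\pical}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\DG}{\mathrm{DG}}
\newcommand{\dt}{\partial_\tau}
\newcommand{\dn}{\partial_{\mathbf n}}

\title{H\"older and higher-order estimates on the JKO scheme for Fokker-Planck and porous medium equations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a bounded domain, not necessarily convex, and an arbitrary initial probability measure, we show that the Jordan-Kinderlehrer-Otto scheme for $\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla V)$, $m\geq1$, has the regularizing effect of the equation, with constants independent of the time step. If the domain and the potential are Lipschitz, the iterates are bounded and H\"older continuous at positive times, also across the free boundary. If they are smooth, all the derivatives of the iterates are bounded, up to the boundary, wherever the density stays away from zero. The scheme is therefore compact for the uniform convergence, and for the Fokker-Planck equation it converges in every $C^l$ norm. No displacement convexity is used.
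\end{abstract}

\section{Introduction}

The subject of this paper is the time discretization of the equation
\begin{equation}\label{PDE}
\partial_t\rho-\Delta\rho^m-\nabla\cdot(\rho\nabla V)=0,
\end{equation}
set in a bounded domain $\Omega$ with the condition $(\nabla\rho^m+\rho\nabla V)\cdot\mathbf n=0$ on $\partial\Omega$. It is the Fokker-Planck equation when $m=1$, and the porous medium equation with drift when $m>1$. By \cite{JKO,Otto}, it describes the steepest descent in the Wasserstein distance $W_2$ of
$$\mathcal E(\rho):=\int U(\rho)+\int Vd\rho,\qquad U(s):=\begin{cases}s\log s&\mbox{if }m=1,\\ s^m/(m-1)&\mbox{if }m>1.\end{cases}$$
Its solutions are approximated by the Jordan-Kinderlehrer-Otto scheme (JKO), in which $\rho_k$ minimizes $\mathcal E+W_2^2(\cdot,\rho_{k-1})/(2\tau)$. General references are \cite{AGS,OTAM}.

Equation \eqref{PDE} regularizes its data. Solutions immediately become bounded and H\"older continuous, and they are smooth where they are positive (see \cite{LSU,CafFri,DiB}). One would like to know whether the scheme does the same, uniformly in $\tau$, since this decides in which sense it converges. Each step is a Monge-Amp\`ere equation, but the global regularity theory for this equation requires convex domains, and its constants do not survive $1/\tau$ iterations.

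Several uniform estimates are known. The Lipschitz constant of $\log\rho+V$ is propagated when $m=1$, as proven by Lee \cite{Lee} on the torus and by Ferrari and Santambrogio \cite{FerSan} on convex domains; the latter paper is our starting point. On convex domains one can also propagate BV and Sobolev bounds \cite{DMSV,DiMSan} and, for $1$-homogeneous diffusions, moduli of continuity \cite{CaiSan}. Gains of integrability can be obtained from displacement convexity (see for instance \cite{LisMai}), but this method has difficulties with lower bounds \cite{Lin} and is unavailable on non-convex domains, where even the identification of the gradient flow needs other tools \cite{CFM}. At second order there are one-sided inequalities: Li-Yau-Hamilton estimates on the torus \cite{Lee2,Cou1}, and an Aronson-B\'enilan estimate for $V=0$ in dimension at most two on some flat domains \cite{Cou2}. To our knowledge, the highest-order convergence results are in $L^2_tH^2_x$ for linear diffusion on convex or periodic domains \cite{SanTos,Elb,Cou1}, and in $L^2_tH^1_x$ for $\rho^m$ in the porous medium case (see \cite{Mac}).

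We prove here a De Giorgi-Nash-Moser theorem for the scheme, for every $m\geq1$ and on every bounded Lipschitz domain, and then estimates of all orders on smooth domains. Nothing is assumed on the initial measure. Unlike those of \cite{FerSan,Cou2}, our constants are not explicit. The proof rests on three observations.
\begin{itemize}
\item The $c$-concavity of the Kantorovich potential forces the pressure to increase along the optimal map from $\rho_k$ to $\rho_{k-1}$. Together with ordinary convexity, this gives localized energy inequalities for truncations both from above and from below.
\item Iterations on shrinking cylinders cannot be continued forever in discrete time. However, they can be continued until a crude bound by a power of $1/\tau$ is enough to conclude.
\item Once the iterates are H\"older continuous, the optimal maps are close to the identity at the scale $\sqrt\tau$. The $\ve$-regularity theory of \cite{DePFig,CheFig}, which needs no convexity, then makes the scheme a perturbation of the implicit Euler scheme with Neumann conditions.
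\end{itemize}
We borrow several devices from the continuous theory: De Giorgi's lemmas and the absorption of quadratic gradient terms \cite{LSU}, DiBenedetto's intrinsic scaling and alternative \cite{DiB}, and truncation by Lipschitz barriers, as used for nonlocal equations in \cite{CCV}.

\section{Main results}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected open set with Lipschitz boundary. Let $m\geq1$, $\tau\in(0,1]$ and $\rho_0\in\pical(\overline\Omega)$. We allow the potential to change at each step: given functions $V_k$ with $|V_k(x)-V_k(y)|\leq L|x-y|$ on $\overline\Omega$, we define $\rho_k$ as the unique solution of
\begin{equation}\label{scheme}
\min\left\{\frac{W_2^2(\rho,\rho_{k-1})}{2\tau}+\int_\Omega U(\rho)+\int_\Omega V_k\,d\rho\ :\ \rho\in\pical(\overline\Omega)\right\},
\end{equation}
where $W_2$ is built on the Euclidean distance. The pressure is $p_k:=P(\rho_k)$, with $P(s):=\log s$ if $m=1$ and $P(s):=\frac m{m-1}s^{m-1}$ if $m>1$.

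We recall the optimality conditions. For $k\geq1$ there is a function $f_k$ such that $-\tau f_k$ is a $c$-concave Kantorovich potential from $\rho_k$ to $\rho_{k-1}$ and
\begin{gather}
p_k=f_k-V_k\ \mbox{ if }m=1,\qquad p_k=(f_k-V_k)_+\ \mbox{ if }m>1,\label{opt}\\
f_k(x)=\max_{y\in\overline\Omega}\Big\{f_k^*(y)-\frac{|x-y|^2}{2\tau}\Big\}\quad\mbox{for some continuous }f_k^*.\label{cconc}
\end{gather}
For a.e. $x$ the maximum is attained at $T_k(x):=x+\tau\nabla f_k(x)$, and $(T_k)_\#\rho_k=\rho_{k-1}$. See \cite[Chapters 7 and 8]{OTAM} when $\rho_{k-1}>0$. The general case follows by approximation, since the potentials are equi-Lipschitz and these conditions are sufficient for optimality. In particular,
\begin{equation}\label{crude}
\Lip(p_k)\leq \diam(\Omega)/\tau+L.
\end{equation}

\begin{theorem}\label{thmH}
Set $\kappa:=d/(d(m-1)+2)$. There is $C=C(\Omega,m,L)$ such that
\begin{equation}\label{Linf}
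\|\rho_k\|_{L^\infty}\leq C\big(1+(k\tau)^{-\kappa}\big)\qquad\mbox{for all }k\geq1.
\end{equation}
For every $t_0>0$ there are $\alpha\in(0,1)$ and $C$, depending only on $\Omega,m,L,t_0$, such that
\begin{equation}\label{holder}
|p_k(x)-p_n(y)|\leq C\Big(|x-y|+\sqrt{|k-n|\tau}\Big)^\alpha
\end{equation}
for all $x,y\in\overline\Omega$ and $k\tau,n\tau\geq t_0$. If $m=1$, we also have $\rho_k\geq1/C$ for $k\tau\geq t_0$.
\end{theorem}

No regularity of $V_k$ in $k$ is required. Hence the theorem also covers energies containing a term $\frac12\iint W\,d\rho\,d\rho$ with $W$ symmetric and Lipschitz. Indeed, variations along segments show that any corresponding JKO step solves \eqref{scheme} with $V_k=V+\int W(\cdot,y)\,d\rho_k(y)$.

For the second result we write $\dt w_k:=(w_k-w_{k-1})/\tau$.

\begin{theorem}\label{thmS}
Suppose that $\partial\Omega$ is $C^\infty$ and that $V_k=V\in C^\infty(\overline\Omega)$. For all $t_0,\eta>0$ and all integers $i,l\geq0$ there are $C,\tau_0>0$, independent of $\rho_0$, with the following property. If $\tau\leq\tau_0$, $k\tau\geq t_0$, $x\in\overline\Omega$ and $\rho_k(x)\geq\eta$, then $\dt^i\rho_k$ is $C^l$ near $x$ and
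$$|\dt^iD^l\rho_k(x)|\leq C.$$
If $m=1$, the condition $\rho_k(x)\geq\eta$ can be dropped.
\end{theorem}

One cannot take $\alpha=1$ in Theorem \ref{thmH}, nor remove the positivity condition from Theorem \ref{thmS} when $m>1$. The equation itself has non-Lipschitz pressures, at re-entrant corners and at the focusing of a hole \cite{AroGra}.

Let $\rho^\tau(t):=\rho_k$ for $t\in((k-1)\tau,k\tau]$.

\begin{corollary}\label{cor}
Fix $\rho_0\in\pical(\overline\Omega)$ and $V_k=V$. Every sequence $\tau\to0$ has a subsequence along which $\rho^\tau$ converges, uniformly on compact subsets of $(0,\infty)\times\overline\Omega$, to a weak solution $\rho$ of \eqref{PDE} with initial datum $\rho_0$. If $\Omega$ and $V$ are smooth, all the space derivatives converge uniformly on the compact subsets where $\rho>0$. If moreover $m=1$, the whole family converges in $L^\infty([t_0,t_1];C^l(\overline\Omega))$, for all $0<t_0<t_1$ and all $l$.
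\end{corollary}

\section{The proof of the H\"older estimate}

\subsection{The computation}

Let $\xi_k(x):=T_k(x)-x$. Statements about $T_k$ and $\xi_k$ are understood for a.e. $x$ with $\rho_k(x)>0$. For such $x$, formula \eqref{cconc} gives
\begin{equation}\label{gain}
f_k(T_k(x))\geq f_k^*(T_k(x))=f_k(x)+\frac{|\xi_k(x)|^2}{2\tau}.
\end{equation}
By \eqref{opt} we have $p_k\geq f_k-V_k$, with equality at $x$, and $\xi_k=\tau\nabla(p_k+V_k)$ at $x$. Thus, for every $\Lambda$-Lipschitz function $\ell$, Young's inequality yields
\begin{equation}\label{key}
\begin{split}
(p_k-\ell)(T_k(x))-(p_k-\ell)(x)&\geq\frac{|\xi_k(x)|^2}{4\tau}-\tau(L+\Lambda)^2\\
&\geq\frac\tau8|\nabla p_k(x)|^2-2\tau(L+\Lambda)^2.
\end{split}
\end{equation}

Given $x_0\in\overline\Omega$, $0<r\leq2\,\diam(\Omega)$ and $M>0$, \emph{rescaling by $(r,M)$} means replacing $\rho_k$ with $\rho_k(x_0+r\,\cdot)/M$ on $\Omega':=(\Omega-x_0)/r$, and
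\begin{equation}\label{scal}
\tau\mbox{ with }\tau M^{m-1}r^{-2},\qquad L\mbox{ with }LrM^{1-m},\qquad\xi_k\mbox{ with }\xi_k(x_0+r\,\cdot)/r.
\end{equation}
Differences of pressures are then divided by $M^{m-1}$. Both \eqref{key} and $(T_k)_\#\rho_k=\rho_{k-1}$ are preserved. In this subsection and in the next one we work in rescaled variables, and we write $B_s:=\Omega'\cap B(0,s)$.

Since $\Omega$ is Lipschitz and connected, the following facts hold with constants, including a radius $R\geq3$, that depend only on $\Omega$. Every point of $\overline{\Omega'}$ is the vertex of an open cone of fixed opening and height contained in $\Omega'$. For Lipschitz $\zeta$ and $a<b$, we have
\begin{gather}
\|\zeta\|_{L^{d/(d-1)}(\Omega')}\leq C\|\zeta\|_{W^{1,1}(\Omega')},\label{sob}\\
(b-a)\,|\{\zeta\leq a\}\cap B_3|\,|\{\zeta\geq b\}\cap B_3|\leq C\int_{B_R\cap\{a<\zeta<b\}}|\nabla\zeta|.\label{poinc}
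\end{gather}
The second is the Poincar\'e inequality for a truncation of $\zeta$, on a uniformly Lipschitz connected set lying between $B_3$ and $B_R$.

To treat upper and lower bounds together, we fix $\sigma\in\{-1,1\}$, $b\in\R$, $h>0$ and set
$$w_k:=\sigma(p_k-b)/h,\qquad\varrho(t):=P^{-1}(b+\sigma ht),$$
so that $\rho_k=\varrho(w_k)$. Let $I$ be an interval of positive integers and $K\geq1$. We consider the following assumptions.
\begin{itemize}
\item[(A1)] $h\leq K$ and $L\leq Kh$. The function $\varrho$ is defined and at most $1$ on $[0,1]$, and $|\varrho(1)-\varrho(0)|\leq Kh$. On $[\frac14,1]$ we have $\varrho\geq1/K$ and $|\varrho'|\geq h/K$.
\item[(A2)] For $k\in I$ we have $w_k\geq0$ on $B_{R+2}$ and $|\xi_k|\leq1$. If $\sigma=-1$, the last bound is only required on $\{w_k<1\}$.
\item[(A2$'$)] $m=1$, $\sigma=h=1$, $b=-1$ and $\Omega'=B_1$.
\end{itemize}

\begin{lemma}\label{energy}
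Suppose (A1) and either (A2) or (A2$'$). Let $\psi:\Omega'\to[0,1]$ be Lipschitz and vanish outside $B_{R+1}$. Set $z_k:=(\psi-w_k)_+\mathbf 1_{B_{R+2}}$ and
$$\mathcal G_k:=\frac1h\int_{\{z_k>0\}}\int_{w_k(x)}^{\psi(x)}(\psi(x)-t)|\varrho'(t)|\,dt\,dx.$$
Then, for $k-1,k\in I$,
\begin{equation}\label{en}
\mathcal G_k-\mathcal G_{k-1}+\int\min\Big\{\frac\tau8|\nabla w_k|^2,\frac{z_k}h\Big\}\rho_k\leq2\tau(K+\Lip\,\psi)^2\,|\{z_k>0\}|.
\end{equation}
\end{lemma}

\begin{proof}
We have $h\mathcal G_k=\int_{B_{R+2}}G(x,\rho_k(x))\,dx$, where $G(x,\cdot)$ has minimum $0$ and derivative $s\mapsto-\sigma\big(\psi(x)-\sigma(P(s)-b)/h\big)_+$. This derivative is nondecreasing, so $G(x,\cdot)$ is convex, and it equals $-\sigma z_k(x)$ at $s=\rho_k(x)$. Write $z=z_k$, $T=T_k$,
$$N:=\min\{h\tau|\nabla w_k|^2/8,\,z\},\qquad e:=2\tau h(K+\Lip\,\psi)^2.$$
Inequality \eqref{key} with $\ell=\sigma h\psi$ gives
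\begin{equation}\label{key2}
\sigma\big[(\psi-w_k)(T(x))-(\psi-w_k)(x)\big]\leq e-N(x).
\end{equation}
Note that under (A2) we have $\{z>0\}\subset B_{R+1}\cap\{w_k<1\}$.

Let $\sigma=-1$. If $z(x)>0$, then $T(x)\in B_{R+2}$, and \eqref{key2} gives $z(x)-z(T(x))\leq e-N(x)$. If $z(x)=0$, then $z(x)-z(T(x))\leq0=-N(x)$. By convexity,
$$h(\mathcal G_k-\mathcal G_{k-1})\leq\int z(\rho_k-\rho_{k-1})=\int(z-z\circ T)\rho_k\leq e\int_{\{z>0\}}\rho_k-\int N\rho_k.$$
We conclude because $\rho_k\leq1$ on $\{z>0\}$.

Let $\sigma=1$. If $z(T(x))>0$, then $x\in B_{R+2}$, and \eqref{key2} gives $z(T(x))-z(x)\leq e-N(x)$. We also have $-z\leq-N$ everywhere. Hence, with $\theta:=\min\{1,1/\rho_{k-1}\}\in(0,1]$,
$$(\theta z)\circ T-z\leq e\,(\theta\mathbf 1_{\{z>0\}})\circ T-N.$$
Since $G(x,\cdot)$ vanishes on $[1,\infty)$, we have $G(x,\rho_{k-1})=G(x,\theta\rho_{k-1})$. By convexity,
$$h(\mathcal G_k-\mathcal G_{k-1})\leq\int z(\theta\rho_{k-1}-\rho_k)=\int\big((\theta z)\circ T-z\big)\rho_k\leq e\int_{\{z>0\}}\theta\rho_{k-1}-\int N\rho_k,$$
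and $\theta\rho_{k-1}\leq1$.
\end{proof}

Set $A_k(a,s):=\{w_k<a\}\cap B_s$. Let $\frac14\leq a<a+\delta\leq1$ and $1\leq s<s+\delta\leq R+1$. Take a $\delta^{-1}$-Lipschitz function $0\leq\psi\leq a+\delta$, equal to $a+\delta$ on $B_s$ and to $0$ outside $B_{s+\delta}$. Then $\{z_k>0\}\subset A_k(a+\delta,s+\delta)$ and
$$\frac{\delta^2}{2K}|A_k(a,s)|\leq\mathcal G_k\leq K|A_k(a+\delta,s+\delta)|.$$
(Under (A2$'$), the upper bound comes from $\int_{-\infty}^\psi(\psi-t)e^{t-1}dt\leq1$.) On $A_k(a,s)\cap\{w_k>\frac14\}$ we have $z_k\geq\delta$ and $\rho_k\geq1/K$. Summing \eqref{en}, we find $\Gamma=\Gamma(K)$ such that, for $i<n$ in $I$,
\begin{multline}\label{DG}
\max_{i\leq k\leq n}|A_k(a,s)|+\sum_{k=i+1}^n\int_{A_k(a,s)\cap\{w_k>\frac14\}}\min\{\tau|\nabla w_k|^2,1\}\\
\leq\frac\Gamma{\delta^4}\Big(|A_i(a+\delta,s+\delta)|+\tau\sum_{k=i+1}^n|A_k(a+\delta,s+\delta)|\Big).
\end{multline}
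For $\ve\leq1$, we write $w\in\DG(\Gamma,\ve)$ on $I$ if \eqref{DG} holds for all such $a,s,\delta,i,n$, if $\tau\leq\ve$, and if $\tau|\nabla w_k|\leq\ve$ a.e. on $B_{R+1}\cap\{\frac14<w_k<1\}$. The last condition will always be checked through
\begin{equation}\label{gradxi}
\tau|\nabla w_k|\leq(|\xi_k|+\tau L)/h.
\end{equation}

\subsection{From measure bounds to pointwise bounds}

\begin{lemma}\label{first}
Given $\Gamma$ and $S\in(0,1]$, there is $\nu>0$ with the following property. If $w\in\DG(\Gamma,\nu)$ on $\{i,\dots,n\}$, $\tau(n-i)\geq S$ and $\tau\sum_{k=i}^n|A_k(1,2)|\leq\nu$, then $w_n\geq\frac14$ on $B_1$.
\end{lemma}

\begin{proof}
Set $a_j:=\frac12+2^{-j-1}$, $s_j:=\frac32+2^{-j-1}$, $i_0:=i$ and $i_{j+1}:=i_j+\lceil2^{-j-2}S/\tau\rceil$. We have $i_j\leq n$ for $j\leq J:=\lfloor S/(2\tau)\rfloor$. Define $Y_j:=\tau\sum_{k=i_j}^n|A_k(a_j,s_j)|$.

Let $j<J$, $\delta:=2^{-j-3}$, $a:=a_j-\delta$ and $s:=s_j-\delta$. Some $i'\in[i_j,i_{j+1})$ satisfies $|A_{i'}(a_j,s_j)|\leq2^{j+2}Y_j/S$, and we apply \eqref{DG} starting from $i'$. Where $\tau|\nabla w_k|\leq1$ we have $\tau|\nabla w_k|\leq\tau+\min\{\tau|\nabla w_k|^2,1\}$. Therefore
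$$\max_{i_{j+1}\leq k\leq n}|A_k(a,s)|+\tau\sum_{k=i_{j+1}}^n\int_{A_k(a,s)\cap\{w_k>\frac14\}}|\nabla w_k|\leq C^{j+1}Y_j.$$
Let $\zeta_k:=\chi\,(a-\max\{w_k,\frac14\})_+$, where $\chi$ is a $\delta^{-1}$-Lipschitz cutoff between $B_{s_{j+1}}$ and $B_s$. By H\"older's inequality and \eqref{sob},
$$\delta|A_k(a_{j+1},s_{j+1})|\leq\int\zeta_k\leq C|A_k(a,s)|^{1/d}\|\zeta_k\|_{W^{1,1}}.$$
Summing over $k$ gives $Y_{j+1}\leq C_1^{j+1}Y_j^{1+1/d}$, for some $C_1\geq2$. If $\nu\leq C_1^{-d(d+1)}$, we obtain by induction $Y_j\leq C_1^{-dj}\nu$. In particular $Y_J\leq2^{-J}$.

Suppose that $w_n(x)<\frac14$ at some $x\in B_1$. The gradient bound gives $w_n<\frac12$ on a cone with vertex $x$ and height $\tau/4$. Hence $c\tau^{d+1}\leq Y_J\leq2^{1-S/(2\tau)}$, which is false if $\tau\leq\nu$ and $\nu$ is small.
\end{proof}

\begin{lemma}\label{second}
Given $\Gamma$ and $\mu,S\in(0,1]$, there are $N\in\mathbb N$ and $\ve>0$ with the following property. Let either $w^{(l)}:=4^lw$ for all $l$, or $w^{(l)}:=w+l$ for all $l$. Suppose that $w^{(0)},\dots,w^{(N)}\in\DG(\Gamma,\ve)$ on $\{i,\dots,n\}$, that $S\leq\tau(n-i)\leq1$, and that $|\{w_k\geq1\}\cap B_3|\geq\mu$ for $i\leq k\leq n$. Then $w_n^{(N)}\geq\frac14$ on $B_1$.
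\end{lemma}

\begin{proof}
The sets $E_k^l:=B_R\cap\{\frac14<w_k^{(l)}<\frac12\}$ are disjoint for different $l$. So there is $l<N$ with $\tau\sum_k|E_k^l|\leq C/N$. Write $v=w^{(l)}$ and $H_k:=\min\{\tau|\nabla v_k|^2,1\}$. By \eqref{DG}, $\sum_{k>i}\int_{E_k^l}H_k\leq C$. On $E_k^l$ we have $\tau|\nabla v_k|\leq\sqrt{\tau H_k}+\ve H_k$. From \eqref{poinc} and the Cauchy-Schwarz inequality,
$$\mu\tau\sum_{k>i}|\{v_k\leq\tfrac14\}\cap B_3|\leq C\tau\sum_{k>i}\int_{E_k^l}|\nabla v_k|\leq C(N^{-1/2}+\ve).$$
The index $k=i$ adds at most $C\ve$. Since $\{w_k^{(N)}<1\}\subset\{v_k\leq\frac14\}$, Lemma \ref{first} applies to $w^{(N)}$ when $N$ is large and $\ve$ is small.
\end{proof}

\begin{lemma}\label{growth}
Given $K\geq1$ and $\mu\in(0,1)$, there are $\lambda,\ve>0$ with the following property. Let $w_k=(P(1)-p_k)/h$, with $\varrho(1)\geq1/K$. Suppose that $\tau\leq\ve$, $L\leq\ve h$ and $\mu\leq\tau(n-i)\leq1$, and that for $i\leq k\leq n$ we have $|\xi_k|\leq\ve h$ and $\rho_k\leq1$ on $B_{R+2}$. If $|\{w_i\geq1\}\cap B_2|\geq\mu$, then $w_n\geq\lambda$ on $B_1$.
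\end{lemma}

\begin{proof}
We may assume $\mu\leq|B_1|$. Here $|\varrho'|$ is comparable to $h$ on all of $[0,1]$. Hence there is $\Gamma=\Gamma(m,K)$ such that, for any given $\lambda',\ve'\in(0,1]$, we have $w/\lambda'\in\DG(\Gamma,\ve')$ as soon as $\ve$ is small enough. We will use this for finitely many pairs $(\lambda',\ve')$, which are fixed before $\ve$.

Use Lemma \ref{energy} with a cutoff $\psi$ between $B_2$ and $B_3$, and set
$$\mathcal H_k:=\frac1h\int_{B_3}\int_0^{\min\{w_k,\psi\}}(\psi-t)|\varrho'(t)|\,dt\,dx.$$
The sum $\mathcal H_k+\mathcal G_k$ does not depend on $k$, so that
$$C\int_{B_3}\min\{w_k,1\}\geq\mathcal H_k\geq\mathcal H_i-C\tau(k-i)\geq c\mu-C\tau(k-i).$$
Consequently there is $c_1\in(0,1)$ such that $|\{w_k\geq c_1\mu\}\cap B_3|\geq c_1\mu$ whenever $\tau(k-i)\leq c_1\mu$. Let $n_1:=\lceil c_1\mu/(4\tau)\rceil$. Lemma \ref{second}, applied to $4^lw/(c_1\mu)$, provides $\lambda_1\in(0,1)$ such that
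$$w_k\geq\lambda_1\mbox{ on }B_1\qquad\mbox{if }n_1\leq k-i\leq2n_1,\ k\leq n.$$
At such an index $w_k/\lambda_1$ satisfies the measure assumption made on $w_i$, and we can repeat the argument. Since $n-i$ is a sum of at most $4/(c_1\mu)$ integers of $[n_1,2n_1]$, the claim follows with $\lambda=\lambda_1^{4/(c_1\mu)}$.
\end{proof}

\subsection{Bounds on the density}

\subsubsection{The upper bound}

We return to the original variables. Let $x_*$ maximize $f_k$. Since $f_k^*\leq f_k$, the maximum in \eqref{cconc} for $x=x_*$ is attained at $y=x_*$. Hence $f_k(x)\geq f_k(x_*)-|x-x_*|^2/(2\tau)$, and
$$p_k(x)\geq\max p_k-L\,\diam(\Omega)-\frac{|x-x_*|^2}{2\tau}.$$
If $M=\max\rho_k$ is large, this gives $\rho_k\geq cM$ within distance $c\sqrt{\tau M^{m-1}}$ of $x_*$. As the mass is $1$, we deduce $\rho_k\leq M_0:=C_0\tau^{-\kappa}$ for all $k\geq1$.

Suppose now that $\rho_k\leq M$ for all $k\geq i$, where $M_*\leq M\leq M_0$. Rescale around any point of $\Omega$ by $(r,M)$ with $r=\Lambda M^{-1/d}$. We will choose $\Lambda$ large, and then $M_*$ so large that $r\leq\diam(\Omega)$ and that the new $L$ is at most $1$. The new time step is $\tau M^{1/\kappa}\Lambda^{-2}\leq C\Lambda^{-2}$.

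In the new variables take $w_k=(P(1)-p_k)/h\geq0$ with $h=P(1)-P(\frac12)$. The mass constraint gives $|\{w_k<1\}|\leq2\Lambda^{-d}$, and \eqref{key} gives $|\xi_k|\leq C/\Lambda$ on $\{w_k<1\}$. For $\Lambda$ large, Lemma \ref{first} therefore applies on time intervals of length between $1$ and $2$. In the original variables it says that
$$\rho_n\leq\vartheta M\qquad\mbox{whenever }(n-i)\tau\geq\Lambda^2M^{-1/\kappa},$$
with $\vartheta=\vartheta(m)<1$. We iterate this from $M_0$. The waiting times are larger than $\tau$ and grow geometrically. Thus $\rho_k\leq\vartheta^jM_0$ for $k\tau\geq C(\vartheta^jM_0)^{-1/\kappa}$, as long as $\vartheta^jM_0\geq M_*$. This proves \eqref{Linf}.

In the rest of this section the constants may depend on $t_0$. We may also assume $\tau$ as small as we wish, since otherwise the remaining statements of Theorem \ref{thmH} follow from \eqref{crude} and the mass constraint.

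\subsubsection{The lower bound when $m=1$}

Set $w_k:=1+\log(2|\Omega|\rho_k)$. By \eqref{Linf} and the mass constraint, $|\{w_k\geq1\}|\geq c$ for $k\tau\geq t_0/2$. After rescaling with $r=2\,\diam(\Omega)$ and $M=e^{-l}/(2|\Omega|)$, the sequence $w+l$ satisfies (A1) and (A2$'$). The constant $K$ and the new time step do not depend on $l$, because $m=1$. On $\{w_k+l>\frac14\}$, inequality \eqref{key} and the upper bound give $|\xi_k|^2\leq C(1+l)\tau$. For small $\tau$, Lemma \ref{second} then yields $w_n\geq-N$ on $\Omega$ whenever $n\tau\geq t_0$.

\subsection{Decay of the oscillation}

We now know that $a_0\leq p_k\leq b_0$ for $k\tau\geq t_0/2$, where $a_0<b_0$ are constants and $a_0=0$ if $m>1$. By \eqref{key}, $|\xi_k|\leq C\sqrt\tau$ for these $k$.

Fix $x_0\in\overline\Omega$ and $n$ with $n\tau\geq t_0$. For suitable small constants $\lambda_0,\theta,r_0$, set $r_j:=\theta^jr_0$ and $\omega_j:=(1-\lambda_0)^j(b_0-a_0)$. As long as $r_j\geq\tau^{1/8}$, we construct nested intervals $[a_j,b_j]$ of length $\omega_j$ such that, with $M_j:=P^{-1}(b_j)$,
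\begin{equation}\label{ind}
p_k(x)\in[a_j,b_j]\quad\mbox{if }|x-x_0|<(R+2)r_j\mbox{ and }0\leq(n-k)\tau\leq r_j^2M_j^{1-m}.
\end{equation}
This holds for $j=0$ if $r_0$ is small.

Assume \eqref{ind} and rescale by $(r_j,M_j)$. Set
$$h:=\tfrac12\omega_jM_j^{1-m},\qquad w^-_k:=(P(1)-p_k)/h,\qquad w^+_k:=2-w^-_k.$$
Both $w^\pm_k$ are nonnegative on $B_{R+2}$ for $0\leq\tau(n-k)\leq1$. The conditions on $h$ and $\varrho$ in (A1) hold for both, with $K$ independent of $j$. For $m=1$ this is because $2h\leq\omega_0$. For $m>1$ we have $2h\leq P(1)$, so the pressures at the levels $t\in[\frac14,1]$ lie in $[P(1)/8,P(1)]$, and $1-P^{-1}(P(1)-2h)\leq Ch$.

Suppose for the moment that, in the new variables,
\begin{equation}\label{small}
\tau\leq\ve,\qquad L\leq\ve h,\qquad|\xi_k|\leq\ve h,
\end{equation}
where $\ve$ is small in terms of $K,m,\Omega$. Let $\nu$ be given by Lemma \ref{first} with $S=\frac14$. There are two cases.
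\begin{itemize}
\item If $\tau\sum_k|\{w_k^+<1\}\cap B_2|\leq\nu$, the sum being over $0\leq\tau(n-k)\leq1$, then Lemma \ref{first} gives $w_k^+\geq\frac14$ on $B_1$ for $0\leq\tau(n-k)\leq\frac12$.
\item Otherwise, with $\mu=c\nu$ and $c$ small, there is $i$ with $2\mu\leq\tau(n-i)\leq1$ and $|\{w_i^-\geq1\}\cap B_2|\geq\mu$. Then Lemma \ref{growth} gives $w_k^-\geq\lambda$ on $B_1$ for $0\leq\tau(n-k)\leq\mu$.
\end{itemize}
In both cases, on this smaller cylinder we can remove a fraction $\lambda_0:=\min\{\frac18,\frac\lambda2\}$ from one end of $[a_j,b_j]$. We have $M_{j+1}^{m-1}\geq M_j^{m-1}/2$. So \eqref{ind} holds for $j+1$ if we choose $(R+2)\theta\leq1$ and $2\theta^2\leq\mu$.

It remains to check \eqref{small}. As $\theta\leq1-\lambda_0$, we have $r_j/\omega_j\leq r_0/\omega_0$. By \eqref{scal}, the rescaled ratio $L/h$ equals $2Lr_j/\omega_j$, and it is at most $\ve$ if $r_0$ is small. The rescaled quantities $\tau$ and $|\xi_k|/h$ are at most $C\sqrt\tau/r_j^2\leq C\tau^{1/4}$, hence at most $\ve$ for small $\tau$.

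Since $M_j\leq M_0$, property \eqref{ind} gives $\alpha_1\in(0,1)$ such that
$$|p_k(x)-p_n(x_0)|\leq C(s+\tau^{1/8})^{\alpha_1},\qquad s:=|x-x_0|+\sqrt{(n-k)\tau},$$
for $t_0\leq k\tau\leq n\tau$. If $s\geq\tau^2$, then $\tau^{1/8}\leq s^{1/16}$. If $s<\tau^2$, then $k=n$, and \eqref{crude} bounds the left-hand side by $Cs/\tau\leq C\sqrt s$. As $p$ is bounded, \eqref{holder} follows with $\alpha=\alpha_1/16$. Theorem \ref{thmH} is proven.\qed

\section{The proof of the higher-order estimates}

From now on $\Omega$ and $V$ are smooth, and $t_0,\eta$ are fixed. We take any $(n,x_0)$ with $n\tau\geq t_0$ and $\rho_n(x_0)\geq\eta$, and we set
$$Q_r:=\{(k,x)\,:\,|k-n|\tau<r^2,\ x\in\overline\Omega\cap B(x_0,r)\}.$$
All constants and radii will be independent of $\tau,\rho_0,n,x_0$, and $\tau$ will be small in terms of them. By Theorem \ref{thmH}, there is $r_0$ such that $\eta/2\leq\rho\leq C$ on $Q_{3r_0}$. There we set $u:=\log\rho$, so that $f=F(u)+V$ with $F(u):=P(e^u)$ smooth and $F'>0$. Both $u$ and $f$ are bounded and satisfy \eqref{holder} on $Q_{3r_0}$. From \eqref{gain}, \eqref{opt} and \eqref{holder} we get $|\xi_k|^2\leq C\tau|\xi_k|^\alpha$, that is
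\begin{equation}\label{disp}
|\xi_k|\leq C\tau^{1/(2-\alpha)}=o(\sqrt\tau)\qquad\mbox{on the whole of }\{\rho_k>0\}.
\end{equation}

\subsection{The scale $\sqrt\tau$}

We use the following form of the $\ve$-regularity theorems of De Philippis and Figalli \cite[Theorem 5.3]{DePFig} and of Chen and Figalli \cite[Theorem 2.2]{CheFig}.

\begin{theorem}[\cite{DePFig,CheFig}]\label{epsreg}
Given $d$ and $\alpha\in(0,1)$, there are $\ve_1,r_1,\alpha',C>0$ with the following property. Let $\Omega'$ be a bounded open set which either contains $B(0,3)$, or coincides in $B(0,3)$ with $\{x_d>\Psi(x')\}$, where $\Psi(0)=0$, $\nabla\Psi(0)=0$ and $\|\Psi\|_{C^2}\leq\ve_1$. Let $\nabla\Phi$, with $\Phi$ convex, transport a density $g_1$ on $\Omega'$ onto a density $g_2$ on $\Omega'$, with $|\nabla\Phi(x)-x|\leq\ve_1$ for $g_1$-a.e. $x$. Suppose that on $\Omega'\cap B(0,3)$ we have $\|g_i-1\|_{C^{0,\alpha}}\leq\ve_1$ and $|\Phi-|x|^2/2|\leq\ve_1$. Then $\|\Phi\|_{C^{2,\alpha'}(\overline{\Omega'}\cap B(0,r_1))}\leq C$.
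\end{theorem}

The cited statements concern densities on two closed sets $\mathcal C_1,\mathcal C_2$ lying between $\Omega'\cap B(0,\frac12)$ and $\overline{\Omega'}\cap B(0,2)$, and their proofs are iterations whose constants depend only on the quantities above. To apply them one takes $\mathcal C_1=\overline{\Omega'\cap B(0,1)}$, and for $\mathcal C_2$ the support of the image of $g_1\mathbf 1_{\mathcal C_1}$. This image is $g_2\mathbf 1_{\mathcal C_2}$, since a.e. $y$ is a subgradient of $\Phi$ at one point at most. The inclusions follow from the bound on $\nabla\Phi(x)-x$.

\begin{lemma}\label{micro}
Set $\gamma:=\alpha/4$. For every $l\geq1$ and small $\tau$, we have on $Q_{2r_0}$
\begin{gather}
|D^lf|+|D^lu|\leq C_l\,\tau^{\gamma-l/2},\label{inv}\\
u_k-u_{k-1}\circ T_k=\log\det(I+\tau D^2f_k),\qquad T_k(x)\in\partial\Omega\ \mbox{ if }x\in\partial\Omega.\label{MA}
\end{gather}
\end{lemma}

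\begin{proof}
Blow up the transport from $\rho_k$ to $\rho_{k-1}$ around a point $x_1$, and divide both densities by $\rho_k(x_1)$. We use the scale $\sqrt\tau$ if $x_1\in\partial\Omega$, and the scale $r_1\sqrt\tau/8$ if $d(x_1,\partial\Omega)\geq r_1\sqrt\tau/2$. By \eqref{holder} and \eqref{disp}, Theorem \ref{epsreg} applies for small $\tau$. Hence, for every $x_1$, the functions $\hat f_k(y):=f_k(x_1+\sqrt\tau y)$ are bounded in $C^{2,\alpha'}$ on unit balls, up to the boundary. Their oscillation on such balls is $O(\tau^{\alpha/2})$, so by interpolation $\nabla\hat f_k$ and $D^2\hat f_k$ are small.

In particular $T_k$ is a $C^1$ diffeomorphism of $\overline\Omega\cap B(x,\sqrt\tau)$ onto its image, and the Monge-Amp\`ere equation in \eqref{MA} holds. By \eqref{disp} and the positivity of $\rho_{k-1}$, this image contains a neighborhood of $T_k(x)$ in $\overline\Omega$. Thus $T_k(x)\in\Omega$ implies $x\in\Omega$, which is the boundary condition in \eqref{MA}.

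In the variable $y$, the equation reads $\log\det(I+D^2\hat f_k)=\hat u_k-\hat u_{k-1}(y+\nabla\hat f_k)$. It is uniformly elliptic. The condition that $y+\nabla\hat f_k$ lies on the boundary is smooth and uniformly oblique. If $\hat f_k$ and $\hat f_{k-1}$ are bounded in $C^{j,\alpha'}$ with $j\geq2$, the right-hand side is bounded in $C^{j-1,\alpha'}$. Difference quotients and Schauder estimates for oblique problems \cite[Section 6.7]{GT} then bound $\hat f_k$ in $C^{j+1,\alpha'}$. Each derivative gained costs one time step and a distance $O(\sqrt\tau)$. So $\hat f_k$ and $\hat u_k$ are bounded in $C^{2l}$, and interpolation with the oscillation gives \eqref{inv}.
\end{proof}

We rewrite \eqref{MA} as a parabolic problem. First,
\begin{equation}\label{eq}
\dt f=a\,\dt u,\qquad\dt u_k=\frac{\log\det(I+\tau D^2f_k)}\tau+\frac{u_{k-1}\circ T_k-u_{k-1}}\tau,
\end{equation}
where $a_k:=\int_0^1F'(su_k+(1-s)u_{k-1})\,ds$ lies between two positive constants and has oscillation at most $Cr^\alpha$ on $Q_r$. Next, let $\phi\in C_c^\infty(\R^d)$ satisfy $\phi=0$ and $\nabla\phi=\mathbf n$ on $\partial\Omega$. Expanding $\phi(T_k(x))=0$ gives
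\begin{equation}\label{bc}
\dn f=\tau\mathcal B\ \mbox{ on }\partial\Omega,\qquad\mathcal B:=-\int_0^1(1-s)D^2\phi(x+s\tau\nabla f)[\nabla f,\nabla f]\,ds.
\end{equation}
Note that $\mathcal B$ is defined in the whole cylinder.

\subsection{Treating the boundary}

For a sequence $w=(w_k)$ of functions on $\Omega$ and $1<q<\infty$, we set
$$\|w\|_{l,q}:=\Big(\tau\sum_k\|w_k\|_{W^{l,q}(\Omega)}^q\Big)^{1/q},\quad\|w\|_q:=\|w\|_{0,q},\quad X(w):=\|\dt w\|_q+\|w\|_{2,q}.$$

\begin{lemma}\label{MR}
Let $w_k\in W^{2,q}(\Omega)$ and $g_k\in W^{1,q}(\Omega)$ vanish for $k\tau$ outside an interval of length $1$, with $\dn w_k=g_k$ on $\partial\Omega$. For $\bar a$ in a compact subset of $(0,\infty)$ and small $\tau$,
$$X(w)\leq C\big(\|\dt w-\bar a\Delta w\|_q+\|\nabla g\|_q+\tau^{-1/2}\|g\|_q\big).$$
\end{lemma}

\begin{proof}
The Neumann Laplacian has maximal $L^q$ regularity. This property passes to the implicit Euler scheme with zero initial value, with a constant independent of the time step \cite[Theorem 3.1]{KLL}. When $g=0$ it bounds $\|\dt w\|_q+\|\Delta w\|_q$, hence $X(w)$. In general we subtract from $w_k$ the solution of $z_k-\tau\Delta z_k=0$, $\dn z_k=g_k$. Agmon's estimate \cite[Theorem 3.1.3]{Lun} gives
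$$\tau^{-1}\|z\|_q+\|z\|_{2,q}\leq C(\|\nabla g\|_q+\tau^{-1/2}\|g\|_q),$$
and $\|\dt z\|_q\leq2\tau^{-1}\|z\|_q$.
\end{proof}

We need a local version. For small $r$, choose a smooth function $0\leq\chi^0\leq1$ of $(t,x)$, with $t=k\tau$, which is supported in $Q_{r/2}$, equals $1$ on $Q_{cr}$ and satisfies $\dn\chi^0=0$ (use normal coordinates near $\partial\Omega$). For $j\geq1$ let $\chi^j:=\Theta_j(\chi^0)$, where $\Theta_j$ increases smoothly from $0$ to $1$ on $[\frac1{2j+1},\frac1{2j}]$. Then $\dn\chi^j=0$, the first derivatives of $\chi^j$ are at most $C_rj^2$, and the second ones at most $C_rj^4$. If $j\leq J:=\lfloor\tau^{-1/8}\rfloor$ and $\tau$ is small, then $|\nabla\chi^j|\leq\tau^{-1/2}$, and $\chi^{j+1}=1$ within one time step and distance $\sqrt\tau$ of $\spt\,\chi^j$.

Let $w$ and $g$ be defined on $Q_r$, with $\dn w=g$ on $\partial\Omega$. Set
$$X_j:=X(\chi^jw),\qquad\mathcal R:=|\dt w-a\Delta w|+|\nabla g|+\tau^{-1/2}|g|.$$
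Lemma \ref{MR}, applied to $\chi^jw$ with $\bar a=a_n(x_0)$, gives for $j\leq J$
\begin{equation}\label{loc}
X_j\leq Cr^\alpha X_{j+1}+C_rj^4\|\chi^{j+1}w\|_{1,q}+C\|\mathcal R\|_{L^q(\spt\chi^j)},
\end{equation}
with $C$ independent of $r$. Twice below we will deduce from it, for small $r$, that
\begin{equation}\label{absorb}
X_j\leq\tfrac12X_{j+1}+C_rj^8\qquad(j\leq J).
\end{equation}
In both cases \eqref{inv} bounds $X_{J+1}$ by a fixed power of $1/\tau$. Therefore \eqref{absorb} implies that $X_1\leq2^{-J}X_{J+1}+C_r$ is bounded.

\subsection{The bootstrap}

We call a quantity \emph{controlled} if for every $q<\infty$ there is $r>0$ such that it is bounded in $L^q(Q_r)$ for small $\tau$. Products of controlled quantities are controlled, and so are their shifts by a fixed number of time steps. We will use the rules
$$\dt(vw)_k=v_k\dt w_k+w_{k-1}\dt v_k,\quad\dt\Phi(v)_k=\Big(\int_0^1D\Phi(sv_k+(1-s)v_{k-1})ds\Big)\dt v_k.$$
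When iterated, they have the same structure as the usual Leibniz and chain rules. In particular, in the steps below the controls on $f$ pass to $u$, $\rho$ and $a$.

\subsubsection{Second derivatives}

We first show that $\dt f$, $\nabla f$ and $D^2f$ are controlled. Take $w=f-f_n(x_0)$ and $g=\tau\mathcal B$. By \eqref{inv}, $\tau|D^2f|+\sqrt\tau|\nabla f|\leq C\tau^\gamma$. So \eqref{eq} and \eqref{bc} give
$$\mathcal R_k\leq C\tau^\gamma(|\nabla f_k|+|D^2f_k|)+\frac C\tau|u_{k-1}\circ T_k-u_{k-1}|.$$
Let $W:=\chi^{j+1}w$, and let $\mathcal M_k$ be the maximal function of the gradient of a Sobolev extension of $W_k$ to $\R^d$. Then $\|\mathcal M\|_{2q}\leq C\|W\|_{1,2q}$ and $|W_k(x)-W_k(y)|\leq C|x-y|(\mathcal M_k(x)+\mathcal M_k(y))$. On $\spt\,\chi^j$ we thus have
$$\frac1\tau|u_{k-1}\circ T_k-u_{k-1}|\leq C|\nabla W_k|\,(1+\mathcal M_{k-1}+\mathcal M_{k-1}\circ T_k).$$
Composition with $T_k$ is bounded from $L^{2q}(\Omega)$ to $L^{2q}$ of this set, because $\rho_k\geq\eta/2$ there and $\rho_{k-1}\leq C$. By the Gagliardo-Nirenberg inequality, the $L^q$ norm of the right-hand side is at most
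$$C+C\|W\|_{1,2q}^2\leq C+C\|W\|_{L^\infty}\|W\|_{2,q}\leq C+Cr^\alpha X_{j+1}.$$
We also have $\|W\|_{1,q}\leq CX_{j+1}^{1/2}$. Hence \eqref{loc} implies \eqref{absorb} for small $r$ and $\tau$, and the claim follows.

\subsubsection{Time differences}

We prove by induction on $i\geq1$ the property
\begin{center}
$(H_i)$:\quad $\dt^if$ is controlled, and so is $\dt^jD^lf$ for $j<i$ and $l\leq2$.
\end{center}
We have just obtained $(H_1)$. Two consequences of \eqref{inv} will be needed.

The first is an expansion of \eqref{eq}. For any $N\geq2$, Taylor's formula gives
\begin{gather}
\dt u_k=\Delta f_k+\nabla u_{k-1}\cdot\nabla f_k+\tau\mathcal N_k+E_k,\label{taylor}\\
\mathcal N_k:=\sum_{s=2}^N\tau^{s-2}\Big(\frac{(-1)^{s-1}}s\mathrm{Tr}\big((D^2f_k)^s\big)+\frac1{s!}D^su_{k-1}[\nabla f_k,\dots,\nabla f_k]\Big),\notag
\end{gather}
with $|D^lE|\leq C\tau^{N\gamma-1-l/2}$ on $Q_{r_0}$. The segment $[x,T_k(x)]$ may leave $\Omega$, so the formula is applied to the Stein extension of a localization of $u_{k-1}$, whose derivatives of order $l$ are $O(\tau^{-l/2})$. Each $\dt$ costs at most a factor $2/\tau$. Taking $N$ large, any prescribed finite family of quantities $\dt^jD^lE$ is therefore bounded.

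The second is that one power of $\tau$ pays for one space derivative:
\begin{equation}\label{pay}
\mbox{if $\dt^jD^{l'}u$ is controlled for all $l'\leq l$, so is $\tau^s\dt^jD^{l+s}u$ for all $s\geq0$,}
\end{equation}
and the same holds for $f$. Indeed, the $W^{l+S,q}$ norm of $\dt^ju$ is $O(\tau^{-j-(l+S)/2})$, which is $O(\tau^{-S})$ for large $S$, and we interpolate with $W^{l,q}$.

Assume $(H_i)$. Then $\dt^{i-1}\mathcal N$ is controlled, by \eqref{pay} with $l=2$, and $\dt^{i-1}\nabla\mathcal B$ is controlled too. As $\tau\dt$ is the difference of two consecutive values, $\tau\dt^i\mathcal N$ and $\tau\dt^i\nabla\mathcal B$ are controlled.

Take $w=\dt^if$ and $g=\tau\dt^i\mathcal B$. By the Leibniz rule, $\dt w-a\,\dt^{i+1}u$ is controlled, and we compute $\dt^{i+1}u$ from \eqref{taylor}. In the expansions of $\dt^i(\nabla u_{k-1}\cdot\nabla f_k)$ and of $\dt^i\mathcal B_k$, the only factors not covered by $(H_i)$ are $\nabla w_k$ and $\nabla w_{k-1}$, and they appear linearly. Thus
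$$\mathcal R_k\leq Z_k\,(1+|\nabla w_k|+|\nabla w_{k-1}|)\qquad\mbox{with $Z$ controlled.}$$
For small $r$, $Z$ is bounded in $L^{4q}(Q_r)$ and $w$ is bounded in $L^{2q}(Q_r)$. With $W:=\chi^{j+1}w$, we have
$$\|W\|_{1,4q/3}\leq C\|W\|_{2q}^{1/2}\|W\|_{2,q}^{1/2}\leq CX_{j+1}^{1/2}.$$
By H\"older's inequality, \eqref{loc} becomes $X_j\leq Cr^\alpha X_{j+1}+C_rj^4(1+X_{j+1}^{1/2})$. This implies \eqref{absorb}, hence $(H_{i+1})$.

\subsubsection{Space derivatives}

Suppose that $\dt^jD^{l'}f$ is controlled for all $j$ and all $l'\leq l$. We know this for $l=2$. At each time step, \eqref{taylor} and \eqref{bc} give the Neumann problem
$$\Delta\dt^jf_k=\dt^j\big(\dt u_k-\nabla u_{k-1}\cdot\nabla f_k-\tau\mathcal N_k-E_k\big),\qquad\dn\dt^jf_k=\tau\dt^j\mathcal B_k.$$
Differentiate the first right-hand side at most $l-1$ times in space, and the second at most $l$ times. Apart from $E$, which is harmless for large $N$, each resulting term has at most one factor with more than $l$ space derivatives. If this factor has $l+s$ of them, it comes with at least $s$ powers of $\tau$. By \eqref{pay}, all these terms are controlled. The local $W^{l+1,q}$ estimate for the Neumann problem, summed in time, shows that $\dt^jD^{l+1}f$ is controlled.

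By induction, all the quantities $\dt^jD^l\rho$ are controlled. The Sobolev embeddings in space and in discrete time then bound them at $(n,x_0)$. If $m=1$, Theorem \ref{thmH} provides a value of $\eta$ for which every $x_0$ is admissible. Theorem \ref{thmS} is proven.\qed

\section{Convergence}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thmH} and the Ascoli-Arzel\`a argument provide a subsequence which converges locally uniformly on $(0,\infty)\times\overline\Omega$. We identify its limit $\rho$ as in \cite{JKO}. By minimality and \eqref{Linf}, for $0<i\tau\leq1$,
\begin{equation}\label{diss}
\sum_{k>i}\frac{W_2^2(\rho_k,\rho_{k-1})}{2\tau}=\frac\tau2\sum_{k>i}\int|\nabla f_k|^2\rho_k\leq\mathcal E(\rho_i)-\inf\mathcal E\leq C(i\tau)^{-\beta},
\end{equation}
where $\beta:=\max\{\frac12,\kappa(m-1)\}<1$. Since $\rho_k\nabla f_k=\nabla\rho_k^m+\rho_k\nabla V$, this bounds $\nabla(\rho^\tau)^m$ in $L^2$, locally in $t>0$. For $\zeta\in C^2(\R^d)$ we have
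$$\int\zeta(\rho_k-\rho_{k-1})=-\tau\int\nabla\zeta\cdot(\nabla\rho_k^m+\rho_k\nabla V)+O\big(W_2^2(\rho_k,\rho_{k-1})\big),$$
and in the limit we obtain the weak form of \eqref{PDE} with no-flux conditions.

By \eqref{diss}, $W_2(\rho_i,\rho_j)\leq C(i\tau)^{(1-\beta)/2}$ for $i\leq j\leq2i$. Summing over dyadic blocks gives $W_2(\rho_1,\rho_k)\leq C(k\tau)^{(1-\beta)/2}$ for $k\tau\leq1$. Moreover $W_2(\rho_1,\rho_0)\to0$ as $\tau\to0$, as one sees by testing \eqref{scheme} with bounded densities close to $\rho_0$. Hence $\rho(t)\to\rho_0$ weakly as $t\to0$.

In the smooth case, the convergence of the derivatives follows from Theorem \ref{thmS} by interpolation. If $m=1$, the limit is a positive classical solution for $t>0$. Then $\int\zeta(t)\rho(t)$ is constant in time for every smooth solution of $\partial_t\zeta+\Delta\zeta-\nabla V\cdot\nabla\zeta=0$ with $\dn\zeta=0$. So $\rho$ is determined by $\rho_0$, and the whole family converges.
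\end{proof}

\end{document}
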